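# Private Bayesian Persuasion with Network Effects: A Sharp Computational Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We study private Bayesian persuasion in a social network where the value of a product to each consumer is a monotone submodular function of the set of her neighbors who adopt it. The optimal revenue of the sender turns out to be NP-hard to approximate even within an exponential factor. We therefore ask how much stronger the network effects must be before an efficient sender can match it.

If every consumer is influenced by at most $\Delta$ others, the answer is a factor of $(1+o(1))\log\Delta/\log\log\Delta$. Above this threshold we compute, in polynomial time and for any number of states, a policy under which *every* equilibrium attains $1-\varepsilon$ times the optimal number of adopters. Below it, even a fraction $2^{-\Delta^{\Omega(1)}}$ is hard to attain. For a sender with submodular utility, an amplification of the same order gives the optimal ratio $1-1/e-\varepsilon$. The algorithm rests on a multi-scale coupling that approximates the concave closures of all the consumers' influence functions at once. The matching lower bound uses the Unique Games Theorem.

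## 1 Introduction

Many products spread through a social network because each adopter makes them more attractive to her contacts. Kempe, Kleinberg and Tardos [KKT] initiated the approximation theory of such viral marketing. They identified *submodular* influence, in which each additional adopting neighbor matters less, as the central case; see also [MR].

A marketer also typically knows more about her product than the consumers do. In *private Bayesian persuasion* [KG, AB], a *sender* commits to a policy that reveals partial information about a state of nature separately to each *agent*. Babichenko and Barman [BB] asked what part of the optimal revenue such a sender can secure in polynomial time. For two states and a submodular sender they obtained the tight answer $1-1/e$, by relating the problem to the concave closure of a set function. Dughmi and Xu [DX] extended the algorithm to many states, up to an additive loss.

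Both results assume that there are *no externalities*. The network enters the sender's objective, but the agents being persuaded do not care who else adopts. Dughmi and Xu single out externalities as the main obstacle to progress on private signaling. With externalities, whether a recommendation is followed depends on its correlation with the neighbors' recommendations, and one policy can have many equilibria.

This paper takes up the question of [BB] for agents with arbitrary submodular network effects. An adopting agent $i$ receives $q_i(\omega)+g_i(S)$, where $\omega$ is the state and $S$ is the set of adopters. The function $g_i$ is monotone and submodular, and depends on at most $\Delta$ other agents.

**Our Results and Techniques:** We first show that no useful approximation ratio exists. Even with two states and $\Delta=2$, the optimal number of adopters among $n$ agents is NP-hard to approximate within $2^{n^{1-\varepsilon}}$ (Theorem 3.1).

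We therefore use resource augmentation. The algorithm's policy runs in a market whose network effects are $Kg_i$, and it is compared with the optimum of the original market. Dividing prices by $K$ would serve equally well. Our main result locates the critical value of $K$, including its leading constant, at
$$K^*(\Delta):=\frac{\log\Delta}{\log\log\Delta}.$$

- If $K\ge(1+\varepsilon)K^*$, an efficient sender with additive utility obtains $1-\varepsilon$ times the optimum. If $K\ge 2K^*/\varepsilon$, one with submodular utility obtains $1-1/e-\varepsilon$ times the optimum (Theorem 4.1).
- If $K\le(1-\varepsilon)K^*$, an efficient sender cannot obtain even a $2^{-\Delta^{\Omega(\varepsilon)}}$ fraction of the optimal number of adopters, unless $\mathrm{NP}\subseteq\mathrm{BPP}$ (Theorem 4.5).

The threshold does not depend on equilibrium selection. The *worst* equilibrium of our policy competes with the *best* equilibrium of the best policy, and adoption spreads from nobody in polynomially many rounds of best responses. The lower bound holds with these two roles reversed.

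The same tools give a tight ratio, without any augmentation, in the model of [BB] itself. For sender utilities of the form $\sum_{i\in S}g_i(S)$, the ratio is $(1+o(1))/K^*$ (Theorem 5.1).

The difficulty is that network effects call for two opposite kinds of correlation. An agent wants her neighbors to adopt when she does. By submodularity, she also wants them to adopt on different occasions from one another. Independent recommendations fail the first requirement, and nested recommendations fail the second.

Our coupling draws a random scale and then selects *leaders* independently. Each agent spreads her probability of leading over about $\log\Delta$ scales. On the rare occasions when she is a *follower*, she benefits from the leaders at about $\log\log\Delta$ scales. The lower bound builds a layered network in which every set of adopters behaves like a mixture of product distributions, and shows that no such mixture does better.

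### 1.1 Additional Related Work

The outcomes of private persuasion are the Bayes correlated equilibria of [BM]. Optimizing over correlated equilibria is hard in many succinct games [PR]. Positive results with externalities cover linear network effects [CD], singleton congestion games with few resources [ZNX], and few agent types [SGK]. For positive externalities, [DNPW] reduce optimal signaling to the maximization of an associated set function, and [Miy] studies the structure of optimal policies.

Morris, Oyama and Takahashi [MOT] characterize what can be implemented in the smallest equilibrium of a binary-action supermodular game. The papers [FC, RNC] build on this to study the computation of such policies. To our knowledge, no earlier work gives approximation guarantees for general submodular network effects.

Several ingredients are borrowed. The linear upper bounds on the concave closure come from [CCPV], and the separate treatment of small marginals follows [BB]. Leaders and followers resemble the influence-and-exploit strategies of [HMS]. Lemma 4.4 is a finite version of the construction in [MOT], which descends from the electronic mail game [Rub]. The reduction uses the framework of [KKMO], biased long codes [DS], and degree reduction by sampling [Tre]. The multi-scale coupling and the layered instance that matches it are the new ingredients.

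## 2 Notations and Preliminaries

Logarithms are to base $2$. For a set function $f$, write $f(j\mid U):=f(U\cup\{j\})-f(U)$.

A *market* $I$ has agents $[n]$ and an explicitly given prior $\lambda$ with full support on a finite set $\Omega$. Agent $i$ has a set $N_i\subseteq[n]\setminus\{i\}$ of at most $\Delta$ neighbors. She also has a monotone submodular *influence function* $g_i$, with $g_i(S)=g_i(S\cap N_i)$ and $g_i(\emptyset)=0$. Her payoff is $q_i(\omega)+g_i(S)$ if she adopts, and $0$ otherwise.

As in [BB], there is a good state $\omega_1$ with $q_i(\omega_1)>0$ for all $i$. The other numbers $q_i(\omega)$ are arbitrary. The sender's utility $V(S)$ is monotone, with $V(\emptyset)=0$. Set functions are given by value oracles, and all numbers are rationals of polynomial length. We write $I_K$ for the market in which each $g_i$ is replaced by $Kg_i$.

A *policy* maps each state to a distribution over profiles of private signals. Computing a policy means producing an efficient sampler for it. A policy and a Bayes–Nash equilibrium induce an *outcome*, which is a joint distribution of $(\omega,S)$. Its *revenue* is $\mathbb E\,V(S)$. An agent can always decline to adopt, so every equilibrium outcome is *obedient*:
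$$\mathbb E\big[\mathbf 1_{i\in S}\,(q_i(\omega)+g_i(S))\big]\ge0\qquad\text{for all } i.\tag{1}$$

Let $\mathrm{OPT}(I)$ be the largest revenue of an obedient outcome. This equals the revenue of the best equilibrium of the best policy. Indeed, if an obedient outcome is sent as recommendations, then iterated best responses, with ties resolved toward adoption, only add adopters. Revealing the state shows that
$$\lambda(\omega_1)V([n])\le\mathrm{OPT}(I)\le V([n]).\tag{2}$$

A *cascade* of a policy is an ordered list of (agent, signal) pairs such that, at each pair, adopting has strictly positive expected payoff when the other agents adopt exactly at the earlier pairs. Its revenue is that of the outcome in which agents adopt at the listed pairs. This outcome is obedient. By monotonicity and induction, every equilibrium adopts at all the listed pairs, so every equilibrium has at least the revenue of the cascade.

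Let $S$ be a random set with marginals $x\in[0,1]^n$. A monotone submodular $f$ satisfies $f(S)\le f(U)+\sum_{j\in S}f(j\mid U)$ for every $U$. Therefore
$$\mathbb E[\mathbf 1_{i\in S}\,g_i(S)]\le H_{i,U}(x):=x_i\,g_i(U)+\sum_{j\in N_i}\min\{x_i,x_j\}\,g_i(j\mid U),\tag{3}$$
and, when $V$ is submodular,
$$\mathbb E\,V(S)\le J_U(x):=V(U)+\sum_jx_j\,V(j\mid U).\tag{4}$$

Let $R(y)$ contain each element $j$ independently with probability $y_j$.

**Lemma 2.1** (cf. [CCPV]). *Let $f$ be monotone and submodular with $f(\emptyset)=0$, and put $\varphi(z):=\mathbb E f(R(zy))$ for $z\in[0,1]$. Then $\varphi$ is nondecreasing and concave, and $U=R(zy)$ satisfies*
$$\mathbb E\Big[f(U)+\sum_jy_jf(j\mid U)\Big]\le\varphi(z)+\varphi'(z).$$

**Proof.** We have $\varphi'(z)=\sum_jy_j\,\mathbb E f(j\mid U\setminus\{j\})$. This is nonnegative, and by submodularity it is nonincreasing in $z$. Finally, $f(j\mid U)\le f(j\mid U\setminus\{j\})$. ∎

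## 3 Network Effects without Amplification

This section shows that some relaxation of the problem is necessary.

**Theorem 3.1.** *Fix $\varepsilon>0$, and consider markets with two states, $\Delta=2$ and $V(S)=|S|$. It is NP-hard to distinguish markets that have a cascade of revenue at least $1/4$ from markets with $\mathrm{OPT}\le2^{-n^{1-\varepsilon}}$.*

### 3.1 Proof of Theorem 3.1

Let $\Gamma_0$ be a graph on $k$ vertices, and let $\Gamma$ be its Cartesian product with a triangle. If $\Gamma_0$ is 3-colorable, then so is $\Gamma$. In that case $\Gamma$ has three vertex covers such that each vertex lies in exactly two of them. Otherwise $\Gamma$ has no independent set of size $k$, and every vertex cover contains at least $2k+1$ of its $3k$ vertices.

Put $b=6k+\frac32$, $T=k^{\lceil4/\varepsilon\rceil}$ and $\lambda(\omega_1)/\lambda(\omega_0)=\xi:=b^{-T}$. Every agent has $q_i(\omega_1)=1$, and we call $-q_i(\omega_0)$ her price. An agent $o_0$ has price $1$ and no neighbors. Each stage $r=1,\dots,T$ contains:

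- one *input* for each vertex of $\Gamma$, with price $1$ and influence $(4k+2)\mathbf 1_{o_{r-1}\in S}$;
- one *OR gate* for each edge, with price $1$ and influence $1$ if an input at either endpoint adopts;
- a binary tree of *AND gates* above the OR gates, each with price $2$ and influence equal to the number of its adopting children. The root is $o_r$.

Thus $n=O(k^2T)$. Expected payoffs below are divided by $\lambda(\omega_0)$.

Suppose that $\Gamma_0$ is 3-colorable. In state $\omega_1$, recommend adoption to everyone. In state $\omega_0$, choose $r\in\{0,\dots,T\}$ with probability $\rho_r=\xi b^r/2$; with the remaining probability, recommend it to nobody. Given $r$, recommend adoption to $o_r$, the gates of stage $r$, the stage-$r$ inputs of a random one of the three covers, and all inputs of stage $r+1$, whenever these exist.

In state $\omega_0$, a recommended gate has payoff $0$. An input of stage $r$ has expected payoff $(4k+1)\rho_{r-1}-\frac23\rho_r=0$, and $o_0$ has expected payoff $-\xi/2$. State $\omega_1$ adds at least $\xi$ to each. The network is acyclic, so these recommendations form a cascade. In it, $o_T$ adopts with probability at least $1/4$.

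Now suppose that $\Gamma_0$ is not 3-colorable. Take any obedient outcome, condition on $\omega_0$, and let $\rho_r=\Pr[o_r\in S]$. By (1), $\rho_0\le\xi$, and an input of stage $r$ adopts with probability at most $(4k+2)\rho_{r-1}+(4k+3)\xi$.

A gate's payoff in $\omega_0$ is a nonpositive integer. Say that the gate *errs* if it adopts with negative payoff. By (1), this has probability at most $3\xi$. If $o_r$ adopts and no gate of stage $r$ errs, then the adopting inputs of that stage form a vertex cover. Markov's inequality gives
$$\rho_r\le\frac{3k}{2k+1}(4k+2)\rho_{r-1}+O(k^2\xi)=6k\rho_{r-1}+O(k^2\xi).$$
Hence $\rho_r=O(k^2\xi(6k)^r)$. A gate adopts only if some input of its stage adopts or some gate of its stage errs. So the revenue is at most
$$n\,\mathrm{poly}(k)\,\xi\,(6k)^T=n\,\mathrm{poly}(k)\Big(1+\frac1{4k}\Big)^{-T},$$
which is at most $2^{-n^{1-\varepsilon}}$ for large $k$. ∎

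## 4 Amplified Network Effects

### 4.1 Approximation Algorithm above the Threshold

In this subsection $\Delta$ may be as large as $n$. The degree of the polynomial running time does not depend on it.

**Theorem 4.1.** *For every $\varepsilon\in(0,1)$ there are $\Delta_0$ and a randomized polynomial-time algorithm with the following guarantee. Given a market $I$ with degree bound $\Delta\ge\Delta_0$, with probability at least $1-2^{-n}$ it computes a policy with polynomially many signals, and a cascade of this policy in $I_K$, whose revenue is at least*

1. *$(1-\varepsilon)\,\mathrm{OPT}(I)$, if $V$ is additive and $K\ge(1+\varepsilon)K^*(\Delta)$;*
2. *$(1-1/e-\varepsilon)\,\mathrm{OPT}(I)$, if $V$ is submodular and $K\ge2K^*(\Delta)/\varepsilon$.*

The ratio $1-1/e$ cannot be improved for any $K$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$, because it is already tight when all $g_i$ vanish [BB].

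*Proof outline of Theorem 4.1.* We first round any vector of marginals into leaders and followers. Each agent, as a follower, receives from the leaders about a $1/K^*$ fraction of the bound (3). The ellipsoid method then finds marginals for which this is enough for obedience. Finally, we hide from each agent which role she has, and this turns obedience into a cascade.

#### 4.1.1 Proof of Theorem 4.1

Fix a small $\delta=\delta(\varepsilon)<1/10$ with $1/\delta$ an integer, and put
$$c:=\frac{1-2\delta}{\lceil\log\Delta\rceil},\qquad W:=\Big\lfloor\log\frac{\delta^2}{2c}\Big\rfloor,\qquad\kappa:=\frac1{(1-\delta)^3cW}.$$
For large $\Delta$ we have $W\ge1$, $\kappa\le(1+O(\delta))K^*(\Delta)$, and
$$c\,\big(\log\Delta+2\log(1/c)+2\big)\le1-\delta.\tag{5}$$

**Lemma 4.2.** *Given a rational $x\in[0,1]^n$, one can efficiently sample disjoint sets $A$ (leaders) and $B$ (followers) with*
$$\Pr[j\in A]=(1-\delta)x_j,\qquad\Pr[j\in B]=\delta x_j\qquad\text{for all }j.\tag{6}$$
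*Moreover, for each $i$ one can compute $y\in[0,1]^{N_i}$ such that $U=R(\delta y)$ satisfies*
$$\mathbb E\,H_{i,U}(x)\le\kappa\,b_i(x),\qquad\text{where }b_i(x):=\mathbb E[\mathbf 1_{i\in B}\,g_i(A)].$$

**Proof.** Assume $x\ne0$, and let $x_{\min}$ be its least positive coordinate. The *scales* are $2^{-1},\dots,2^{-k}$, where $k$ is least with $2^{-k}\le c\,x_{\min}$. Sample as follows.

1. Choose scale $t$ with probability $t$. With the remaining probability, go directly to step 3.
2. Make each $j$ a leader independently with probability
$$\pi_j(t):=\begin{cases}\min\{\delta,\ c\,x_j/t\}&\text{if }ct\le\Delta x_j,\\0&\text{otherwise.}\end{cases}$$
Make each non-leader $j$ with $t\le\delta x_j/2$ a follower.
3. Independently give roles to agents who have none, with the probabilities that make (6) hold.

Step 3 is possible provided that step 2 does not exceed the marginals (6). In step 2, agent $j$ follows with probability at most $\sum_{t\le\delta x_j/2}t\le\delta x_j$. She leads with probability $\sum_{t\le\Delta x_j/c}\min\{\delta t,cx_j\}$. The scales $t\le cx_j$ contribute at most $cx_j$ to this sum. There are at most $\log(\Delta/c^2)+1$ other scales in it, and each contributes at most $cx_j$. By (5), the total is at most $(1-\delta)x_j$.

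Fix $i$. If $x_i=0$, then $H_{i,U}(x)=0$, so assume $x_i>0$. Let $G(t):=\mathbb E\,g_i(R(\pi(t)))$. At a scale $t\le\delta x_i/2$, agent $i$ follows with probability at least $1-\delta$, independently of her neighbors. Step 3 only enlarges $A$ and $B$. Hence
$$b_i(x)\ge(1-\delta)\sum_{t\le\delta x_i/2}t\,G(t).\tag{7}$$

For $X\in[x_{\min},1]$, let $\mathcal T(X)$ be the set of scales in $(cX/\delta,\ \delta X/2]$. It has at least $W$ elements. Call a neighbor $j$ *high* if $x_j\ge cx_i/\Delta$, and *low* otherwise. We collect the influence of the two kinds on disjoint sets of scales.

*High neighbors.* Put $y_j=\min\{1,x_j/x_i\}$ for high $j$ and $y_j=0$ for low $j$. Let $\varphi(z)=\mathbb E\,g_i(R(zy))$. For $t\in\mathcal T(x_i)$, the number $z=cx_i/t$ is less than $\delta$, and $\pi_j(t)\ge zy_j$ for all $j\in N_i$. By concavity, $G(t)\ge\varphi(z)\ge z\varphi(\delta)/\delta$. Thus
$$\sum_{t\in\mathcal T(x_i)}t\,G(t)\ge cW\,x_i\,\frac{\varphi(\delta)}{\delta}.\tag{8}$$

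*Low neighbors.* For $h>0$, let $C_h$ be the set of low neighbors with $g_i(\{j\})\ge h$, and let $X_h=\sum_{j\in C_h}x_j$. Then $X_h\le cx_i$. Suppose that $X_h>0$ and $t\in\mathcal T(X_h)$.

The members of $C_h$ with $ct>\Delta x_j$ have total marginal at most $ct\le\delta X_h$. Every other member has $\pi_j(t)=cx_j/t$. So $\sigma:=\sum_{j\in C_h}\pi_j(t)$ lies between $(1-\delta)cX_h/t$ and $\delta$. It follows that $R(\pi(t))$ meets $C_h$ with probability at least
$$1-e^{-\sigma}\ge(1-\delta)^2cX_h/t.$$
By monotonicity, $g_i(S)\ge\int_0^\infty\mathbf 1[S\cap C_h\ne\emptyset]\,dh$ for every $S$. Integrating over $h$ gives
$$\sum_{t\le cx_i}t\,G(t)\ge(1-\delta)^2cW\int_0^\infty X_h\,dh=(1-\delta)^2cW\sum_{j\text{ low}}x_j\,g_i(\{j\}).\tag{9}$$

The scales in (8) and (9) are disjoint, and all of them occur in (7). On the other hand, Lemma 2.1 and $\varphi'(\delta)\le\varphi(\delta)/\delta$ give
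$$\mathbb E\,H_{i,U}(x)\le(1+\delta)\,x_i\,\frac{\varphi(\delta)}\delta+\sum_{j\text{ low}}x_j\,g_i(\{j\}).$$
Since $(1-\delta)^2(1+\delta)\le1$, we conclude that $b_i(x)\ge(1-\delta)^3cW\,\mathbb E\,H_{i,U}(x)$. ∎

We may assume that $\varepsilon$ is rational. If $V$ is additive, set $\gamma=\alpha=1$. If $V$ is submodular, set $\gamma=\varepsilon$ and $\alpha=(1-\gamma)(1-1/e)/(1+\delta)^2$.

Let $\mathcal D(x)$ be the distribution of $(A,B)$ that uses Lemma 4.2 with probability $\gamma$, and otherwise assigns roles independently according to (6). It also satisfies (6).

**Lemma 4.3.** *In randomized polynomial time one can find vectors $x^\omega\in[0,1]^n$, for $\omega\in\Omega$, such that the following holds with probability at least $1-2^{-n}$. Draw $\omega\sim\lambda$ and $(A,B)\sim\mathcal D(x^\omega)$, and put $Q_i=\sum_\omega\lambda(\omega)q_i(\omega)x_i^\omega$ and $G_i=\mathbb E[\mathbf 1_{i\in B}\,g_i(A)]$. Then*
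$$Q_i+(1+\delta)\frac\kappa\gamma\,G_i\ge0\ \text{ for all }i,\qquad\mathbb E\,V(A\cup B)\ge\frac{\alpha}{1+\delta}\,\mathrm{OPT}(I).$$

**Proof.** For a target $\nu$, let $P(\nu)$ consist of the points $(x^\omega)_\omega\in[0,1]^{\Omega\times[n]}$ that satisfy
$$Q_i+\sum_\omega\lambda(\omega)H_{i,U_{i,\omega}}(x^\omega)\ge0\ \text{ for all }i,\qquad\sum_\omega\lambda(\omega)J_{U_\omega}(x^\omega)\ge\nu\tag{10}$$
for all choices of the sets $U_{i,\omega}$ and $U_\omega$. By (1), (3) and (4), $P(\nu)$ is nonempty whenever $\nu\le\mathrm{OPT}(I)$.

The minima in (3) have nonnegative coefficients. So $P(\nu)$ is the polytope defined by the linear inequalities obtained by replacing each minimum with either of its arguments. These inequalities have polynomial encoding length.

We test a point as follows. For each $i$ and $\omega$, sample the set $U$ of Lemma 4.2 polynomially many times, and let $U_{i,\omega}$ be the sample with the smallest $H_{i,U}(x^\omega)$. By Markov's inequality, except with exponentially small probability,
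$$H_{i,U_{i,\omega}}(x^\omega)\le(1+\delta)\,\kappa\,b_i(x^\omega).\tag{11}$$

For additive $V$, take $U_\omega=\emptyset$. For submodular $V$, sample $R(zx^\omega)$ polynomially many times for each $z\in\{\delta,2\delta,\dots,1\}$, and let $U_\omega$ be the sample with the smallest $J_U(x^\omega)$.

To analyze the latter choice, put $\varphi(z)=\mathbb E\,V(R(zx^\omega))$. Since $\int_0^1e^z(\varphi+\varphi')\,dz=e\varphi(1)$, some $z$ has $\varphi(z)+\varphi'(z)\le\varphi(1)/(1-1/e)$. By concavity, rounding $z$ up to the grid loses at most a factor $1+\delta$. By Lemma 2.1 and Markov's inequality, sampling loses at most another such factor, except with exponentially small probability. So for both kinds of $V$,
$$\alpha\,J_{U_\omega}(x^\omega)\le\mathbb E_{\mathcal D(x^\omega)}V(A\cup B).\tag{12}$$

Accept the point if it satisfies (10) for the chosen sets. Otherwise return a violated linear inequality of $P(\nu)$.

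Given a separation oracle, the ellipsoid method finds a point of a nonempty polytope in time polynomial in the dimension and in the encoding length of its inequalities [GLS, Theorem 6.4.1]. Run it with our test as the oracle, test its output as well, and stop at the first accepted point. Every returned inequality is valid, and every point of $P(\nu)$ is accepted. Hence we obtain an accepted point whenever $P(\nu)\ne\emptyset$.

Do this for all $\nu$ in a geometric grid of ratio $1+\delta$ over the range (2), and keep the largest successful value. It is at least $\mathrm{OPT}(I)/(1+\delta)$. With enough samples, (11) and (12) hold in all tests with probability at least $1-2^{-n}$. The lemma follows from (10)–(12) and $G_i\ge\gamma\sum_\omega\lambda(\omega)b_i(x^\omega)$. ∎

**Lemma 4.4.** *Let $K\ge(1+\delta)^2\kappa/\gamma$. Given vectors as in Lemma 4.3, one can compute a policy with polynomially many signals that has a cascade in $I_K$ of revenue at least $(1-\delta)\,\mathbb E\,V(A\cup B)$.*

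**Proof.** Let $\beta$ be the distribution on $\{1,\dots,T\}$ with $\beta_m$ proportional to $(1+\delta)^m$, and put $\beta_0=\beta_{T+1}=0$. The signals are $1,\dots,T+1$ and $\bot$. In state $\omega$ the policy acts as follows.

- With probability $1-\delta$, it draws $(A,B)\sim\mathcal D(x^\omega)$ and, independently, $m\sim\beta$. It sends $m$ to the leaders, $m+1$ to the followers, and $\bot$ to everyone else.
- With probability $\delta$, it sends everyone the same signal. This signal is uniform in $\{1,\dots,T+1\}$ if $\omega=\omega_1$, and is $\bot$ otherwise.

Suppose that all agents adopt at the signals below $m$. Agent $i$ can receive $m$ as a leader, as a follower, or from the second branch. In the second of these cases, all leaders hold $m-1$ and adopt. By (6), her expected payoff from adopting at $m$, multiplied by the probability of that signal, is at least
$$(1-\delta)\Big[\beta_m(1-\delta)Q_i+\beta_{m-1}(\delta Q_i+KG_i)\Big]+\frac{\delta\,\lambda(\omega_1)\,q_i(\omega_1)}{T+1}.$$
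The last term is positive.

For $m\ge2$ the bracket is nonnegative. This is clear if $Q_i\ge0$. If $Q_i<0$, then $(1-\delta)\beta_m\le\beta_{m-1}$ shows that the bracket is at least $\beta_{m-1}\big((1+\delta)Q_i+KG_i\big)$, which is nonnegative by Lemma 4.3.

For $m=1$ the bracket is at least $-(1+\delta)^{1-T}|Q_i|$. The last term outweighs this for all $i$ once $T$ is a large enough polynomial in the input length.

Thus the numerical signals, in increasing order, form a cascade. In the first branch, all of $A\cup B$ adopts. ∎

The resulting revenue is at least $\frac{1-\delta}{1+\delta}\,\alpha\,\mathrm{OPT}(I)$, and the required amplification is $(1+O(\delta))K^*(\Delta)/\gamma$. For small enough $\delta$, both parts of Theorem 4.1 follow. ∎

### 4.2 Hardness of Approximation below the Threshold

We now show that the amplification in the first part of Theorem 4.1 is optimal, including its leading constant.

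**Theorem 4.5.** *Fix $\varepsilon\in(0,1)$ and a sufficiently large constant $\Delta$, and let $K=(1-\varepsilon)K^*(\Delta)$. Consider markets $I$ with two states, degree bound $\Delta$, coverage influence functions and $V(S)=|S|$. Given $I$ and $\nu>0$, it is NP-hard under randomized reductions to distinguish between the following cases:*

- *some policy has a cascade in $I$ of revenue at least $\nu$;*
- $\mathrm{OPT}(I_K)\le2^{-\Delta^{\varepsilon/9}}\,\nu$.

In our instances $\nu=\Theta(n)$, so revenue can be estimated by sampling. Hence, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no efficient algorithm finds a policy, together with an equilibrium or a cascade in $I_K$, of revenue at least $2^{1-\Delta^{\varepsilon/9}}\,\mathrm{OPT}(I)$.

A *unique game* is a bipartite graph with edge set $E$ and, for each edge $e=(u,v)$, a permutation $\pi_e$ of a finite alphabet. A labeling $\sigma$ satisfies $e$ if $\sigma(v)=\pi_e(\sigma(u))$. The *value* is the largest fraction of edges that a labeling satisfies. We use the following statement, conjectured by Khot [Kho] and proved in the recent preprint [OAI]. Only Theorem 4.5 and the hardness half of Theorem 5.1 depend on it.

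**Theorem 4.6** (Unique Games Theorem [OAI]). *For every $\zeta\in(0,1/2)$ there is an alphabet $\Sigma_0$ such that it is NP-hard to distinguish unique games over $\Sigma_0$ of value at least $1-\zeta$ from those of value at most $\zeta$.*

*Proof outline of Theorem 4.5.* We arrange the agents in levels, each influenced by about $\log\Delta$ later levels. A good labeling gives a random set of density $2^{-s}$ in level $s$, all of whose members outside the last levels receive full influence. Without a good labeling, every set receives on weighted average at most about $1/K^*$ of full influence. Obedience then forces adoption to die out across the levels.

#### 4.2.1 The Reduction

Set
$$L=\lfloor(1-\tfrac\varepsilon4)\log\Delta\rfloor,\quad M=\lceil\Delta^{\varepsilon/8}\rceil,\quad D=3ML^2,\quad\xi=2^{-3M},\quad\tau=2^{-5M}.$$
Let $\mathcal R$ be the set of the $L$ integers that follow $\lceil8\log L\rceil$. For large $\Delta$, all of them are at most $2L$, and $2L<M$. Choose $\zeta>0$ with $\zeta\le\xi\tau^3/8$ and $(4\Delta)^M\zeta\le\xi/(10M)$.

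Take a game from Theorem 4.6. Enlarge its alphabet to $\Sigma=\Sigma_0\times[Z]$, where $Z=\lceil L^22^M/\zeta\rceil$, and let the permutations act on the first coordinate only. The value is unchanged. For $x\in\{0,1\}^\Sigma$, define $x^e$ by $x^e_{\pi_e(\ell)}=x_\ell$. Let $\mu_s$ be the product measure on $\{0,1\}^\Sigma$ in which each bit equals $1$ with probability $2^{-s}$.

*Agents.* There are $M$ levels of $N=|E|\,2^{M|\Sigma|}$ agents each. For each right vertex $v$ and each $x\in\{0,1\}^\Sigma$, level $s$ has $\deg(v)\,2^{M|\Sigma|}\mu_s(x)$ agents of *type* $(v,x)$. The agents in levels $s\le M':=M-2L$ are *dependents*, and the others are *sources*.

*Influence.* Sources have $g_i=0$. For $r\in\mathcal R$, a *group of order $r$* for a level-$s$ dependent of type $(v,x')$ is drawn as follows.

1. Choose a uniformly random edge $e=(u,v)$ at $v$, and let $x$ satisfy $x^e=x'$.
2. Assign each coordinate with $x_\ell=1$ to an independent uniform index $k\in[2^r]$. Let $y^k$ be the indicator vector of the coordinates assigned to $k$.
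3. Independently for each $k$, choose a uniformly random edge $e_k=(u,v_k)$ at $u$. Put into the group a uniformly random agent of level $s+r$ and type $(v_k,(y^k)^{e_k})$.

Each dependent $i$ draws $D$ independent groups of each order. Her influence $g_i(S)$ is the fraction of her $DL$ groups that meet $S$. This is a coverage function. The total size of her groups is at most $D\sum_{r\in\mathcal R}2^r\le12ML^{10}2^L\le\Delta$.

*Payoffs.* Let $\lambda(\omega_1)/\lambda(\omega_0)=\xi$ and $q_i(\omega_0)=-1$ for all $i$. Let $q_i(\omega_1)=1$ for dependents, and $q_i(\omega_1)=2^{1-s}/\xi$ for sources in level $s$.

Suppose that the owner of a group is uniform in level $s$. Then $e$ and each $e_k$ are uniform edges, $x\sim\mu_s$ independently of the edges, and $y^k\sim\mu_{s+r}$. In particular, each member of the group is uniform in her level.

#### 4.2.2 Completeness

**Lemma 4.7.** *Suppose that the game has value at least $1-\zeta$. With probability at least $0.9$ over the reduction, there is a random set $S$ such that:*

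1. *every dependent $i\in S$ has $g_i(S)=1$;*
2. *each agent of level $s$ lies in $S$ with probability at most $(1+1/L)2^{-s}$;*
3. *$S$ always contains at least $(2^{-s}-\xi)N$ agents of level $s$.*

**Proof.** Let $\sigma$ be a labeling over $\Sigma_0$ that satisfies at least a $1-\zeta$ fraction of the edges. Call a level-$s$ agent of type $(v,x)$ *typical* if $x_{(\sigma(v),z)}=1$ for at most a $(1+1/L)2^{-s}$ fraction of $z\in[Z]$. By Chebyshev's inequality, at most an $L^22^s/Z\le\zeta$ fraction of each level is atypical.

Define *good* agents by descending induction on the level. A source is good if she is typical. A dependent is good if she is typical, all edges used to draw her groups are satisfied, and all members of her groups are good.

Let $\phi_s$ be the expected fraction of level $s$ that is not good. A dependent uses at most $2\Delta$ edges and $\Delta$ members, and her groups are drawn independently of those of later levels. So
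$$\phi_s\le\zeta+2\Delta\zeta+\Delta\max_{s'>s}\phi_{s'},$$
which gives $\phi_s\le(4\Delta)^M\zeta\le\xi/(10M)$. By Markov's inequality, with probability at least $0.9$ every level has at most $\xi N$ agents who are not good.

Choose $z\in[Z]$ uniformly, and let $S$ consist of the good agents whose type $(v,x)$ has $x_{(\sigma(v),z)}=1$. Properties 2 and 3 are immediate.

For property 1, consider a group of a dependent in $S$. Its edge $e$ is satisfied, so the string $x$ of step 1 has $x_{(\sigma(u),z)}=1$. This coordinate is assigned to some $k$. The edge $e_k$ is satisfied and the $k$th member is good, so that member lies in $S$. ∎

#### 4.2.3 Soundness

For a function $f$ on $(\{0,1\}^\Sigma,\mu_s)$, let $\hat f(T)$ be its coefficients in the orthonormal basis $\prod_{\ell\in T}\chi_\ell$. Here $\chi_\ell$ is bit $\ell$, normalized to have mean $0$ and variance $1$. Write $\hat f(\ell)$ for $\hat f(\{\ell\})$.

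**Lemma 4.8.** *Let $s\le M'$, $r\in\mathcal R$ and $m=2^r$. Let $x\sim\mu_s$, and let $y$ keep each $1$ of $x$ independently with probability $1/m$. Let $f,f'$ take values in $[0,1]$, with $p=\mathbb Ef(x)$ and $p'=\mathbb Ef'(y)$. If $|\hat f'(\ell)|\le\tau$ for all $\ell$, with respect to $\mu_{s+r}$, then*
$$m\,\mathbb E[f(x)f'(y)]\le mpp'+\frac{p+mp'}L+\xi.$$

**Proof.** The bits $x_\ell$ and $y_\ell$ have correlation $\rho=\sqrt{(1-2^{-s})/(m-2^{-s})}\le m^{-1/2}$, and
$$\mathbb E[f(x)f'(y)]=\sum_T\rho^{|T|}\hat f(T)\hat f'(T).$$
Put $d^2=\sum_\ell\hat f'(\ell)^2$. Separate the terms with $|T|=0$, $|T|=1$ and $|T|\ge2$. Cauchy–Schwarz and Parseval give
$$m\,\mathbb E[f(x)f'(y)]\le mpp'+d\sqrt{mp}+\sqrt{pp'}.$$

To bound $d$, let $F=\sum_\ell\hat f'(\ell)\chi_\ell$. Since $\mathbb E\chi_\ell^4\le2^{M+1}$, we have $\mathbb EF^4\le3d^4+2^{M+1}\tau^2d^2$. If $d^2\ge2^{M+1}\tau^2$, then Hölder's inequality gives
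$$d^2=\mathbb E[f'F]\le\|f'\|_{4/3}\|F\|_4\le\sqrt2\,d\,(p')^{3/4}.$$
So in every case $d\le\sqrt2\,(p')^{3/4}+2^{(M+1)/2}\tau$. The second summand contributes at most $\xi$ to $d\sqrt{mp}$. For the first, $p\le1$ gives
$$\sqrt{mp}\,(p')^{3/4}\le m^{-1/4}p^{1/4}(mp')^{3/4}\le m^{-1/4}(p+mp').$$
Also $\sqrt{pp'}\le m^{-1/2}(p+mp')$. Since $m\ge L^8$, we have $3m^{-1/4}\le1/L$, and the lemma follows. ∎

For a set $S$ of agents, let $S_s$ be its part in level $s$. Define
$$P_s(S)=\frac{|S_s|}N,\qquad G_s(S)=\frac1N\sum_{i\in S_s}g_i(S),\qquad w_s=2^{s(1-1/L^2)},\qquad\eta=\frac{\log L+14}L.$$
Note that $\eta K^*(\Delta)\to1/(1-\varepsilon/4)$ as $\Delta\to\infty$.

**Lemma 4.9.** *Suppose that the game has value at most $\zeta$. With probability at least $0.9$ over the reduction, every set $S$ satisfies*
$$\sum_{s\le M'}w_s\,G_s(S)\le\eta\sum_{s\le M}w_s\,P_s(S)+2^{-M}.$$

**Proof.** Let $h_{s,r}(S)$ be the probability that a uniform level-$s$ agent lies in $S$ and that a fresh group of order $r$, drawn for her, meets $S$.

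*Step 1: the sampled groups are representative.* Fix $s$, $r$, $S_s$ and $S_{s+r}$. Let $Y$ count the order-$r$ groups that belong to agents of $S_s$ and meet $S_{s+r}$. It is a sum of independent indicators with mean $DNh_{s,r}(S)$. We have $\mathbb E(1+1/L)^Y\le e^{\mathbb EY/L}$ and $(1+1/L)\ln(1+1/L)\ge1/L$. So Markov's inequality gives
$$\Pr\big[Y\ge(1+1/L)\,\mathbb EY+t\big]\le(1+1/L)^{-t}\le2^{-t/L}.$$
For $t=D(|S_s|+|S_{s+r}|)/L+DN\xi$, the right side equals $\xi^{|S_s|+|S_{s+r}|}\,2^{-3MLN\xi}$. Its sum over all choices is at most $ML(1+\xi)^{2N}2^{-3MLN\xi}$, which is below $0.1$ because $N\xi\ge1$.

Since $h_{s,r}\le P_s$, with probability at least $0.9$ all $S$ and all $s\le M'$ satisfy
$$G_s\le\frac1L\sum_{r\in\mathcal R}\Big(h_{s,r}+\frac{2P_s+P_{s+r}}L\Big)+\xi.\tag{13}$$

*Step 2: every set behaves like a mixture of product distributions.* Fix $S$. Let $f_{v,s}(x)$ be the fraction of the level-$s$ agents of type $(v,x)$ that lie in $S$. For a left vertex $u$, let $f_{u,s}(x)$ be the average of $f_{v,s}(x^e)$ over the edges $e=(u,v)$, and let $p_s=p_s(u)$ be its mean under $\mu_s$. Below, $u$ is the left endpoint of a uniform edge, so that $\mathbb E_u\,p_s=P_s$.

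Call $u$ *exceptional for level $s$* if $|\hat f_{u,s}(\ell)|>\tau$ for some $\ell$. In that case, at least a $\tau/2$ fraction of the edges $e=(u,v)$ have $|\hat f_{v,s}(\pi_e(\ell))|\ge\tau/2$. Each $v$ has at most $4/\tau^2$ coordinates whose coefficient is this large. Label $u$ by $\ell$, and label $v$ by a random one of these coordinates. In expectation, this satisfies at least a $\tau^3/8$ fraction of the edges at each exceptional $u$. So $u$ is exceptional for a given level with probability at most $8\zeta/\tau^3\le\xi$.

Condition on $u$ in the definition of $h_{s,r}$. The owner lies in $S$ with probability $p_s$. The owner and the $k$th member both lie in $S$ with probability $\mathbb E[f_{u,s}(x)f_{u,s+r}(y^k)]$. Take a union bound over $k$, and apply Lemma 4.8 whenever $u$ is not exceptional for level $s+r$. This gives
$$h_{s,r}\le\mathbb E_u\big[p_s\min\{1,2^rp_{s+r}\}\big]+\frac{P_s+2^rP_{s+r}}L+2\xi.$$
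By (13) and the concavity of $\min\{1,\cdot\}$,
$$G_s\le\mathbb E_u\Big[p_s\min\Big\{1,\frac1L\sum_{r\in\mathcal R}2^rp_{s+r}\Big\}\Big]+\frac{3P_s}L+\frac2{L^2}\sum_{r\in\mathcal R}2^rP_{s+r}+3\xi.\tag{14}$$

*Step 3: a product distribution serves only about $\log L$ levels.* Put $a=2^{2/L}\le2$, so that $2^rw_s\le a\,w_{s+r}$ for $r\in\mathcal R$. Fix $u$, and let $\Psi=\sum_{s\le M}w_sp_s$. Then
$$\sum_{s\le M'}w_s\,p_s\min\Big\{1,\frac1L\sum_r2^rp_{s+r}\Big\}\le\sum_sp_s\min\Big\{w_s,\frac{a\Psi}L\Big\}.$$
We split the last sum into three parts.

- The levels with $w_s\le\Psi/L$ contribute at most $3\Psi/L$, because consecutive weights have ratio at least $3/2$.
- At most $1+\log L/(1-L^{-2})$ levels have $\Psi/L<w_s\le\Psi$. Each contributes at most $a\Psi/L$, so for large $L$ they contribute at most $(\log L+2)\Psi/L$.
- A level with $w_s>\Psi$ contributes at most $a\,w_sp_s/L$. Together these contribute at most $2\Psi/L$.

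Now multiply (14) by $w_s$ and sum over $s\le M'$. Write $\bar\Psi=\sum_sw_sP_s=\mathbb E_u\Psi$. The four terms of (14) contribute at most $(\log L+7)\bar\Psi/L$, $\ 3\bar\Psi/L$, $\ 4\bar\Psi/L$ and $3\xi\,2^{M+1}\le2^{-M}$, respectively. ∎

#### 4.2.4 Proof of Theorem 4.5

Let $\nu=N/4$. Suppose first that the conclusion of Lemma 4.7 holds. Recommend adoption to everyone in state $\omega_1$, and to the random set $S$ in state $\omega_0$.

After division by $\lambda(\omega_0)$, a level-$s$ source who follows her recommendation gains at least $2^{1-s}-(1+1/L)2^{-s}>0$. Once the later levels follow theirs, a recommended dependent has payoff $0$ in $\omega_0$ and a positive payoff in $\omega_1$. So the recommendations, listed from level $M$ down to level $1$, form a cascade in $I$. Level $1$ alone gives revenue at least $\lambda(\omega_0)(\frac12-\xi)N\ge\nu$.

Suppose next that the conclusion of Lemma 4.9 holds. Take any obedient outcome of $I_K$. Put $X_s=\mathbb E[P_s(S)\mid\omega_0]$ and $X=\sum_sw_sX_s$. Averaging (1) over each level gives
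$$X_s\le K\,\mathbb E[G_s(S)\mid\omega_0]+(1+K)\xi\quad(s\le M'),\qquad X_s\le2^{1-s}\quad(s>M').\tag{15}$$
Multiply by $w_s$, sum, and apply Lemma 4.9:
$$X\le K\eta X+K2^{-M}+(1+K)\xi\,2^{M+1}+4L\,2^{-M'/L^2}=K\eta X+O\big(L\,2^{-M/L^2}\big).$$
For large $\Delta$ we have $K\eta\le1-\varepsilon/2$, and so $X=O(L\,2^{-M/L^2}/\varepsilon)$. Since $w_s\ge1$, the revenue is at most $N(X+M\xi)\le2^{-\Delta^{\varepsilon/9}}\nu$. ∎

*Remark (price cuts).* Write $q_i(\omega)$ as a nonnegative value minus a price. Up to scaling, dividing prices by $K$ multiplies both the values and the network effects by $K$. Every cascade of $I_K$ remains a cascade, so Theorem 4.1 applies. In the reduction, take all prices equal to $1$. A price cut then only multiplies the terms $(1+K)\xi$ and $2^{1-s}$ in (15) by $O(K)$, so Theorem 4.5 applies as well.

## 5 The Concave Closure of Network Utilities

We return to the two-state model of [BB], in which agents have no externalities. There, approximating the optimal policy amounts to approximating the concave closure
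$$V^+(a)=\max\{\mathbb E\,V(S):\ \Pr[i\in S]\le a_i\text{ for all }i\}$$
at the vector $a$ of persuasion levels.

Call $V$ a *network utility* if $V(S)=\sum_{i\in S}g_i(S)$, with the $g_i$ as in Section 2. Such a sender earns from each user according to how well that user's contacts are represented among the adopters. In general, $V$ is neither submodular nor supermodular.

**Theorem 5.1.** *Fix $\varepsilon\in(0,1)$, and let $\Delta$ be sufficiently large. The concave closure of a network utility has a randomized polynomial-time $\frac{1-\varepsilon}{K^*(\Delta)}$-approximation. For each such constant $\Delta$, achieving the ratio $\frac{1+\varepsilon}{K^*(\Delta)}$ is NP-hard under randomized reductions.*

**Proof.** For the algorithm, run the proof of Lemma 4.3 on the polytope
$$\Big\{x:\ 0\le x\le a,\ \ \sum_iH_{i,U_i}(x)\ge\nu\ \text{ for all }U_1,\dots,U_n\Big\}.$$
By (3), it is nonempty for $\nu\le V^+(a)$. It suffices to search for $\nu$ between $a_{\min}V(\operatorname{supp}a)$ and $V(\operatorname{supp}a)$, where $a_{\min}$ is the least positive coordinate of $a$. Round the accepted point $x$ by Lemma 4.2. The set $A\cup B$ has marginals $x\le a$, and by (11),
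$$\mathbb E\,V(A\cup B)\ge\sum_ib_i(x)\ge\frac{V^+(a)}{(1+\delta)^2\kappa}.$$

For hardness, use the network of Section 4.2.1. For each $i$ in level $s$, put $a_i=(1+1/L)2^{-s}$, and multiply $g_i$ by a rational within a factor $1+1/L$ of $w_s$. Let $\Lambda=\sum_{s\le M}2^{-s/L^2}$, and let $o(1)$ refer to $\Delta\to\infty$.

If the game has value at least $1-\zeta$, Lemma 4.7 gives $V^+(a)\ge(1-o(1))N\Lambda$. If it has value at most $\zeta$, Lemma 4.9 gives $V^+(a)\le(1+o(1))\eta N\Lambda$. For large $\Delta$, the ratio of these bounds is less than $(1+\varepsilon/2)/K^*(\Delta)$. ∎

## References

[AB] I. Arieli and Y. Babichenko. Private Bayesian persuasion. *Journal of Economic Theory*, 2019.

[BB] Y. Babichenko and S. Barman. Computational aspects of private Bayesian persuasion. arXiv:1603.01444, 2016.

[BM] D. Bergemann and S. Morris. Bayes correlated equilibrium and the comparison of information structures in games. *Theoretical Economics*, 2016.

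[CCPV] G. Calinescu, C. Chekuri, M. Pál and J. Vondrák. Maximizing a submodular set function subject to a matroid constraint. *IPCO*, 2007.

[CD] O. Candogan and K. Drakopoulos. Optimal signaling of content accuracy: Engagement vs. misinformation. *Operations Research*, 2020.

[DNPW] S. Dughmi, R. Niazadeh, A. Psomas and S. M. Weinberg. Persuasion and incentives through the lens of duality. arXiv:1909.10584, 2019.

[DS] I. Dinur and S. Safra. On the hardness of approximating minimum vertex cover. *Annals of Mathematics*, 2005.

[DX] S. Dughmi and H. Xu. Algorithmic persuasion with no externalities. *EC*, 2017.

[FC] F. Farhadi and M. Chli. Robust information design for multi-agent systems with complementarities: Smallest-equilibrium threshold policies. arXiv:2602.22915, 2026.

[GLS] M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

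[HMS] J. Hartline, V. Mirrokni and M. Sundararajan. Optimal marketing strategies over social networks. *WWW*, 2008.

[KG] E. Kamenica and M. Gentzkow. Bayesian persuasion. *American Economic Review*, 2011.

[Kho] S. Khot. On the power of unique 2-prover 1-round games. *STOC*, 2002.

[KKMO] S. Khot, G. Kindler, E. Mossel and R. O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? *SIAM Journal on Computing*, 2007.

[KKT] D. Kempe, J. Kleinberg and É. Tardos. Maximizing the spread of influence through a social network. *KDD*, 2003.

[Miy] M. Miyashita. On the sparsity of optimal information structures. arXiv:2608.00729, 2026.

[MOT] S. Morris, D. Oyama and S. Takahashi. Implementation via information design in binary-action supermodular games. *Econometrica*, 2024.

[MR] E. Mossel and S. Roch. Submodularity of influence in social networks: From local to global. *SIAM Journal on Computing*, 2010.

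[OAI] OpenAI. The Unique Games Theorem. Preprint, github.com/openai/math, September 2026. Theorem 1.1.

[PR] C. Papadimitriou and T. Roughgarden. Computing correlated equilibria in multi-player games. *Journal of the ACM*, 2008.

[RNC] Robust network coordination through information: Feasibility, optimality, and computation. arXiv:2612.43069.

[Rub] A. Rubinstein. The electronic mail game: Strategic behavior under "almost common knowledge". *American Economic Review*, 1989.

[SGK] J. Shaki, J. Gan and S. Kraus. Bayesian persuasion with externalities: Exploiting agent types. *AAAI*, 2025.

[Tre] L. Trevisan. Non-approximability results for optimization problems on bounded degree instances. *STOC*, 2001.

[ZNX] C. Zhou, T. H. Nguyen and H. Xu. Algorithmic information design in multi-player games: Possibility and limits in singleton congestion. arXiv:2109.12445, 2021.
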